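# Pion decay bound and gauge-protected lepton flavor violation in dark loop models of a four-fermion operator

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study box diagrams with Majorana dark matter (DM) that generate the semileptonic operator $O_{ledq}^{\alpha\beta11}$, and strengthen the results for the fermion portal model of He, Li, Liu, Wang and Zhao. In the lepton-flavor-conserving (LFC) scenario, we show that the cancellations which hide this operator from pion decay in a global fit cannot occur in the model. For arbitrary real, perturbative couplings to electrons and muons, and a mass range containing the one previously studied, existing data give $|C_{ledq}^{2211}|/\Lambda^2<(23~\text{TeV})^{-2}$. This is about 50 times below the global-fit limit and 3.7 times below the projected reach of next-generation neutrino experiments. In the lepton-flavor-violating (LFV) scenario, the model admits a Higgs Yukawa coupling that makes $\mu\to e\gamma$ the leading probe once it exceeds about $10^{-4}$ at the published benchmark. Exactly four of the twelve boxes with singlet Majorana DM forbid such a coupling by gauge symmetry, and one of them keeps the original DM interactions. For this model we bound the two-loop dipole by the four-fermion coefficient, uniformly in the four masses, and obtain a short-distance ${\rm BR}(\mu\to e\gamma)<2\times10^{-21}$.

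## I. Introduction

The Standard Model (SM) has no dark matter (DM) candidate. If DM is stabilized by a $Z_2$ symmetry under which all new particles are odd, these particles affect SM processes only through loops. Four-fermion operators then arise from box diagrams, called *dark loops*, whose field contents were enumerated in Ref. [1].

We consider the dimension-6 operator [2]

$$
O_{ledq}^{\alpha\beta11}=(\bar L_\alpha^j e_{R\beta})(\bar d_R Q^j),\qquad \alpha,\beta=1,2, \tag{1}
$$

and write $\mathcal C_{\alpha\beta}\equiv C_{ledq}^{\alpha\beta11}/\Lambda^2$ for its coefficient in the Lagrangian. He et al. [3] generated it in a fermion portal DM model [4] and studied two scenarios.

In the lepton-flavor-conserving (LFC) scenario, they took the global-fit value $\mathcal C_{22}=(0.017\pm0.039)~\text{TeV}^{-2}$ [5] as the present status. They found that the projected neutrino oscillation sensitivity, $(12.3~\text{TeV})^{-2}$ [6], would reach parameters inaccessible to colliders and direct detection. In the lepton-flavor-violating (LFV) scenario, they used the $\mu\to e$ conversion limit $|\mathcal C_{12}|<(2.2\times10^3~\text{TeV})^{-2}$ [7], and observed that $\mu\to e\gamma$ is absent at one loop.

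Two questions remain. First, pion decay is known to be very sensitive to a single pseudoscalar operator [8, 9], but other operators can cancel the effect. Does the model allow such cancellations? Second, the absence of a one-loop dipole relies on omitting a coupling that all symmetries of the model allow. Can a dark loop with the same DM interactions forbid it?

In this work we answer both questions. Our main findings are:

- In the LFC scenario, the cancellations are impossible. Existing data exclude the projected neutrino sensitivity region throughout the parameter range specified in Sec. IV.
- In the LFV scenario, the omitted coupling can make the present $\mu\to e\gamma$ limit stronger than the future conversion limit.
- Interchanging the two scalar mediators at two vertices gives a model in which gauge symmetry forbids that coupling. Its two-loop dipole obeys a bound that holds for every mass spectrum.

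Several ingredients are taken from earlier work. The pion decay formula and its running are from Refs. [9, 10], and the combined kaon and $D$ mixing bound is from Ref. [11]. Generic box matching and its correlation with meson mixing were developed for $B$ decays [12]. Dipoles enhanced by a Higgs coupling in the dark sector are familiar from the muon $g-2$ [13].

Sec. II introduces the models and Sec. III their Wilson coefficients. Secs. IV and V treat the LFC and LFV scenarios. Benchmarks are discussed in Sec. VI, and Sec. VII concludes. The dipole calculation and the proof of its bound are given in Appendices A and B.

## II. Fermion portal dark matter models

Both models contain a Majorana fermion $\chi$, a Dirac fermion $F$, and two scalars $S$ and $\phi$. All four are $Z_2$ odd, with the quantum numbers in Table I. Model A is that of Ref. [3].

| | $\chi$ | $S$ | $\phi$ | $F$ |
|---|---|---|---|---|
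| Model A | $(1,1,0)$ | $(1,1,1)$ | $(3,1,-\frac13)$ | $(1,2,\frac12)$ |
| Model B | $(1,1,0)$ | $(1,1,1)$ | $(3,1,-\frac13)$ | $(3,2,-\frac56)$ |

*Table I. Representations under $SU(3)_C\times SU(2)_L\times U(1)_Y$.*

The interactions are

$$
\begin{aligned}
\mathcal L_\chi&=f_e^\beta(\bar\chi_Le_{R\beta})S+f_d(\bar d_R\chi_L)\phi+\text{h.c.},\\
\mathcal L_A&=\mathcal L_\chi+\big[f_L^\alpha(\bar L_\alpha F_R)S^*+f_Q(\bar F_RQ)\phi^*+\text{h.c.}\big],\\
\mathcal L_B&=\mathcal L_\chi+\big[f_L^\alpha(\bar L_\alpha F_R)\phi^*+f_Q(\bar F_RQ)S^*+\text{h.c.}\big].
\end{aligned}\tag{2}
$$

Our $f_L,f_e,f_Q,f_d$ are called $f_{LS},f_{\chi S},f_{FQ},f_{d\chi}$ in Ref. [3], and we likewise take them real. The doublet is $Q=\cos\theta\,Q_d+\sin\theta\,Q_s$ with $0\le\theta\le\theta_C$, where $\theta_C$ is the Cabibbo angle. This covers down alignment, up alignment and everything between.

The two models share $\mathcal L_\chi$. They therefore have the same tree-level annihilation and direct detection rates, as long as $F$ is too heavy to coannihilate.

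Model A also admits the term $y\,\bar F_RH\chi_L$, where $H$ is the Higgs doublet. Joining the two quark legs of the box with the Yukawa coupling $y_d$ gives a logarithmically divergent contribution to it, with $|dy/d\ln\mu|=6|f_Qf_dy_d|/16\pi^2$ at $y=0$. Hence no exact symmetry can forbid it.

The same happens in any scalar–fermion box in which $L$ and $e_R$ occupy *adjacent* corners. The two dark lines leaving this pair of corners have equal spin, and their product contains the representation of $\bar Le_R$. They can thus couple to $H$ through a Yukawa or trilinear term, which closes a one-loop dipole diagram.

For singlet Majorana DM we can list all cases. The $\chi$ line joins two of the four external fields, in six possible ways, and this fixes the two scalars. The other two external fields can be attached in two orders. The second fermion must carry the representation common to the two sides of the corresponding channel. This is $(1,2,\frac12)$ for $\bar Le$, $(3,1,\frac23)$ for $\bar LQ$, and $(3,2,-\frac56)$ for $Ld$, up to conjugation. Table II shows the resulting twelve boxes.

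| $\chi$ couples to | $L,e$ adjacent | $L,e$ opposite |
|---|---|---|
| $e,d$ | $(1,2,\frac12)$: Model A | $(3,2,-\frac56)$: Model B |
| $L,Q$ | $(1,2,\frac12)$ | $(3,2,-\frac56)$ |
| $L,d$ | $(1,2,\frac12)$ | $(3,1,\frac23)$ |
| $e,Q$ | $(1,2,\frac12)$ | $(3,1,\frac23)$ |
| $L,e$ | $(3,1,\frac23)$ or $(3,2,-\frac56)$ | none |
| $Q,d$ | $(3,1,\frac23)$ or $(3,2,-\frac56)$ | none |

*Table II. The second fermion in each box with singlet Majorana DM.*

In the last column, exactly one fermion and one scalar are colored. A single $H$ cannot couple to two different fields of equal spin, because of color. It cannot couple to two copies of one field, because of isospin. The remaining quartic terms odd in $H$ violate $Z_2$.

Exactly these four boxes are therefore protected, and Model B is the only one with the DM interactions $\mathcal L_\chi$. Its hypercharges allow no Yukawa couplings beyond the four types in Eq. (2).

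## III. Wilson coefficients

We define

$$
\Delta_i(s)=\frac1{s+m_i^2},\qquad J_{ijkl}=\int_0^\infty ds\,s^2\Delta_i\Delta_j\Delta_k\Delta_l,\qquad J\equiv J_{\chi SF\phi}. \tag{3}
$$

At zero external momentum, the two fermion numerators of a box average to $\frac14k^2\gamma^\mu\otimes\gamma_\mu$. This gives

$$
\mathcal L\supset\mp\frac{f_L^\alpha f_e^\beta f_Qf_d}{64\pi^2}\,J\,(\bar L_\alpha\gamma^\mu Q)(\bar d_R\gamma_\mu e_{R\beta}).
$$

The upper sign is for Model A. The lower sign is for Model B, where the loop momentum runs against one fermion line. A Fierz transformation supplies a factor $-2$, so

$$
\mathcal C_{\alpha\beta}=\pm\frac{f_L^\alpha f_e^\beta f_Qf_d}{32\pi^2}\,J. \tag{4}
$$

The magnitude agrees with Ref. [3]. We identify Eq. (4) with the coefficient at $\mu=1$ TeV. The matrix $\mathcal C$ has rank one, and hence

$$
\mathcal C_{11}\mathcal C_{22}=\mathcal C_{12}\mathcal C_{21}. \tag{5}
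$$

For each corner $X=L,e,Q,d$, let $i$ and $j$ be the fermion and scalar that meet there. Using the muon couplings for $X=L,e$, we set

$$
z_X=\frac{f_X^4}{128\pi^2}\,J_{iijj}.
$$

The boxes with two $F$ lines give, in both models,

$$
\mathcal L\supset-\frac{f_L^\alpha f_L^\beta f_Q^2}{64\pi^2}J_{FFS\phi}\,(\bar L_\alpha^i\gamma^\mu Q^i)(\bar Q^j\gamma_\mu L_\beta^j)-z_Q\sum_{q}(\bar q\gamma^\mu q)^2, \tag{6}
$$

where $q$ runs over the upper and lower components of $Q$. Four-quark terms containing both components are not needed. Since $F$ is a Dirac fermion, there are no mass-insertion boxes that could cancel these terms.

We will use four inequalities:

$$
J_{FFS\phi}^2\le J_{FFSS}J_{FF\phi\phi},\qquad |\mathcal C_{22}|\le4\,(z_Lz_ez_Qz_d)^{1/4}, \tag{7}
$$

$$
J_{iijj}\le\frac1{\max(m_i^2,m_j^2)},\qquad J_{ijkl}\ge\frac{4}{3(m_i^2+m_j^2+m_k^2+m_l^2)}. \tag{8}
$$

The first is the Cauchy–Schwarz inequality. The second is Hölder's inequality, since every dark line touches two corners. The third follows from $s\Delta_i\le1$. The fourth follows from the arithmetic–geometric mean inequality and $\int_0^\infty s^2ds/(s+m^2)^4=1/(3m^2)$.

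## IV. Meson mixing and pion decay

This section applies to Model B, and to Model A as written in Eq. (2). We work at one loop and assume:

1. Every coupling satisfies $f^2\le4\pi$. The electron and muon couplings are otherwise arbitrary.
2. The mediator masses satisfy $m_F,m_\phi\ge0.5$ TeV and $m_S\ge0.1$ TeV.
3. The LFV coefficients satisfy $|\mathcal C_{12}|,|\mathcal C_{21}|\le10^{-5}~\text{TeV}^{-2}$.

The last condition is the conversion limit weakened by a factor of about 50, to leave room for interference with other operators. It holds trivially when the electron couplings vanish, as in the LFC scenario of Ref. [3].

### A. Meson mixing

The last term of Eq. (6) generates $(\bar d_L\gamma_\mu s_L)^2$ and $(\bar u_L\gamma_\mu c_L)^2$, with coefficients of magnitude

$$
z_K=\tfrac14z_Q\sin^22\theta,\qquad z_D=\tfrac14z_Q\sin^22(\theta_C-\theta).
$$

Blum et al. [11] give $z_K\le8.8\times10^{-7}~\text{TeV}^{-2}$ and $z_D\le5.9\times10^{-7}~\text{TeV}^{-2}$. Their Eq. (17) shows that, for any $\theta$, these imply $\frac12\sqrt{z_Q}\le3.8\times10^{-3}~\text{TeV}^{-1}$. Together with Eq. (8) and assumptions 1 and 2, we have

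$$
z_Q\le5.8\times10^{-5},\qquad z_L,z_d\le0.5,\qquad z_e\le12.5\qquad(\text{TeV}^{-2}). \tag{9}
$$

### B. Pion decay

Summing over the neutrino flavor $\alpha$, the leptonic widths are [9, 10]

$$
\frac{\Gamma(\pi\to\ell_\beta\nu)}{\Gamma_{\rm SM}(\pi\to\ell_\beta\nu)}=\sum_\alpha\big(\delta_{\alpha\beta}+\epsilon_{\alpha\beta}-\kappa_\beta\,\mathcal C_{\alpha\beta}\big)^2, \tag{10}
$$

where

$$
\kappa_\beta=\eta\,\frac{v^2}{2}\,\frac{m_\pi^2}{m_\beta(m_u+m_d)}\,\frac{\cos(\theta_C-\theta)}{\cos\theta_C}.
$$

Here $v=246$ GeV, and $\eta=1.72\times1.19$ is the running from 1 TeV to 2 GeV [10]. For $m_u+m_d$ between 6.8 and 7.1 MeV, we find $1.61\le\kappa_2\le1.73$ and $\kappa_1\le358$, in $\text{TeV}^2$.

The left-handed term $\epsilon_{\alpha\beta}$ comes only from the box in Eq. (6). The dark spectrum preserves $SU(2)_L$, so the Ward identity cancels the $W$ vertex correction at zero momentum transfer against the wave-function renormalization. Normalizing to the SM interaction gives

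$$
\epsilon_{\alpha\beta}=\frac{v^2f_L^\alpha f_L^\beta f_Q^2}{128\pi^2}\,J_{FFS\phi}\,\frac{\cos\theta\cos(\theta_C-\theta)}{\cos\theta_C}. \tag{11}
$$

The ratio $R_\pi=\Gamma(\pi\to e\nu)/\Gamma(\pi\to\mu\nu)$ is measured to be $1.2327(23)\times10^{-4}$ [14]. The SM predicts $1.23516(10)\times10^{-4}$ [15]. At 95% C.L.,

$$
-0.84\times10^{-3}<\sqrt{R_\pi^{\rm SM}/R_\pi}-1<2.84\times10^{-3}. \tag{12}
$$

Eq. (10) offers three ways to satisfy Eq. (12) with a large $\mathcal C_{22}$. We exclude each in turn.

**Cancellation against the left-handed current.** The angular factor in Eq. (11) lies between 1 and 1.014. Eqs. (7) and (9) then give

$$
0\le\epsilon_{22}\le1.014\,v^2\sqrt{z_Lz_Q}<3.4\times10^{-4}. \tag{13}
$$

**Compensation in the electron channel.** Suppose $|\mathcal C_{22}|\ge8\times10^{-4}~\text{TeV}^{-2}$, since otherwise Eq. (14) below already holds. Eq. (5) and assumption 3 imply

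$$
|\mathcal C_{11}|\le1.25\times10^{-7}~\text{TeV}^{-2},\qquad |f_L^1/f_L^2|=|\mathcal C_{12}/\mathcal C_{22}|\le\tfrac1{80}.
$$

It follows that $\kappa_1|\mathcal C_{11}|\le4.5\times10^{-5}$ and $\epsilon_{11}<10^{-7}$. The wrong-flavor term in Eq. (10) is below $1.3\times10^{-5}$ for electrons and below $10^{-9}$ for muons. The square root of the electron width therefore differs from its SM value by a fraction below $6\times10^{-5}$. Eq. (12) becomes

$$
-0.9\times10^{-3}<|1+\epsilon_{22}-\kappa_2\mathcal C_{22}|-1<2.9\times10^{-3}.
$$

**Reversal of the amplitude.** A negative amplitude would require $\mathcal C_{22}>1.1~\text{TeV}^{-2}$. However, Eqs. (7) and (9) give $|\mathcal C_{22}|<0.47~\text{TeV}^{-2}$.

We may thus remove the absolute value. Using Eq. (13) and $\kappa_2\ge1.61~\text{TeV}^2$, we obtain

$$
\boxed{-1.8\times10^{-3}~\text{TeV}^{-2}<\mathcal C_{22}<0.8\times10^{-3}~\text{TeV}^{-2}.} \tag{14}
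$$

In particular, $|\mathcal C_{22}|<(23~\text{TeV})^{-2}$ for either sign, and $\mathcal C_{22}<(35~\text{TeV})^{-2}$ for the positive sign. No assumption about the relic density enters.

## V. Radiative muon decay

In the LFV scenario of Ref. [3], the only nonzero lepton couplings are $f_L\equiv f_L^1$ and $f_e\equiv f_e^2$. We write the dipole as $\mathcal L=C_\gamma\,\bar e\sigma^{\mu\nu}P_R\mu\,A_{\mu\nu}+\text{h.c.}$, with $A_{\mu\nu}$ the photon field strength. Then

$$
{\rm BR}(\mu\to e\gamma)=\frac{48\pi^2|C_\gamma|^2}{G_F^2m_\mu^2}.
$$

The MEG II limit of $1.5\times10^{-13}$ at 90% C.L. [16] corresponds to $|C_\gamma|<2.2\times10^{-14}~\text{GeV}^{-1}$.

### A. Model A

To first order in $y$, Appendix A gives

$$
|C_\gamma|=\frac{ev}{2\sqrt2}\frac{|f_Lf_ey|}{16\pi^2}\,W,\qquad W=\int_0^\infty ds\,s^2m_S^2\,\Delta_\chi\Delta_F\Delta_S^3. \tag{15}
$$

The lepton couplings cancel in the ratio to Eq. (4). MEG II therefore implies

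$$
|\mathcal C_{12}|<4.2\times10^{-10}~\text{TeV}^{-2}\;\frac{|f_Qf_d|}{|y|}\,\frac JW. \tag{16}
$$

### B. Model B

Assign charge $+1$ to $L_\mu,\mu_R,d_R,F,\phi$, charge $-1$ to $S$, and zero to all other fields. Every renormalizable interaction except $y_d$ conserves this charge. Amplitudes for $\mu\to e\gamma$ and $\mu\to3e$ therefore vanish with $y_d$ to all orders in perturbation theory.

The leading dipole is the two-loop diagram obtained by joining the quark legs of the box with a mass insertion. It is finite, and Appendix A gives

$$
|C_\gamma|=\frac{3e\,m_d}{16\pi^2}\,\frac{|E+T/3|}{J}\,|\mathcal C_{12}|\cos\theta. \tag{17}
$$

To define $E$ and $T$, let

$$
a=\Delta_\chi(s),\quad b=\Delta_S(s),\quad c=\Delta_F(t),\quad h=\Delta_\phi(t),\quad u=\min(s,t),
$$

and introduce $\langle X\rangle=\int_0^\infty ds\int_0^\infty dt\;u^2\,abch\,X$. Then

$$
E=\big\langle\tfrac13ubc-\tfrac12m_S^2b^2-\tfrac12m_F^2c^2\big\rangle,\qquad T=\tfrac14\langle c-h\rangle. \tag{18}
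$$

For four equal masses, $E=-J/12$ and $T=0$. Appendix B proves that $-\frac12\le E/J\le\frac23$ and $|T|/J\le\frac12$ for all masses. Consequently,

$$
\boxed{|C_\gamma|\le\frac52\,\frac{e\,m_d}{16\pi^2}\,|\mathcal C_{12}|\qquad\text{for all }m_\chi,m_S,m_F,m_\phi.} \tag{19}
$$

With $m_d(1~\text{TeV})\le2.5$ MeV and the conversion limit, this gives ${\rm BR}(\mu\to e\gamma)<2\times10^{-21}$. The bound refers to the short-distance dipole. It omits long-distance hadronic matrix elements of Eq. (1), which are common to every completion of that operator.

## VI. Results and discussion

Table III compares the LFC limits. The sensitivity of $R_\pi$ to a single operator was known. The new point is that it survives when all masses and couplings of the model are varied, including those to electrons.

| Constraint | Limit on $\lvert\mathcal C_{22}\rvert$ [TeV$^{-2}$] |
|---|---|
| Global fit [5], as quoted in Ref. [3] | $9\times10^{-2}$ |
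| Future neutrino experiments [6] | $6.6\times10^{-3}$ |
| Eq. (14), negative sign | $1.8\times10^{-3}$ |
| Eq. (14), positive sign | $0.8\times10^{-3}$ |

*Table III. Limits on the LFC coefficient. The first row is the 95% C.L. edge of the quoted fit.*

Eqs. (4), (8) and (14) give a simple necessary condition on the parameters:

$$
|f_L^2f_e^2f_Qf_d|<0.43\;\frac{m_\chi^2+m_S^2+m_F^2+m_\phi^2}{\text{TeV}^2}, \tag{20}
$$

where the superscripts on $f_L$ and $f_e$ denote the muon flavor.

Benchmark (a) of Ref. [3] has $f_L=f_Q=2.1$, $f_e=f_d=2$, $m_\phi=2.5$ TeV and $m_F=3$ TeV. For these values Eq. (20) excludes the whole region $\sqrt{m_\chi^2+m_S^2}<5$ TeV. The dilepton searches considered there reach only $m_S\simeq450$ GeV.

Meson mixing excludes benchmarks (a) and (b) independently. Eq. (8) gives $z_Q\ge6.7\times10^{-4}~\text{TeV}^{-2}$ for both, more than ten times the limit in Eq. (9), whatever the values of $m_\chi$, $m_S$ and $f_e$.

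Mixing alone does not imply Eq. (14). With $\theta=0$ and $f_Q$ lowered to 0.5, benchmark (a) satisfies both mixing limits, yet $|\mathcal C_{22}|$ approaches $1.8\times10^{-3}~\text{TeV}^{-2}$ for light $\chi$ and $S$. The improved $R_\pi$ measurement planned by PIONEER [17] will test this remaining region.

The LFV benchmarks (c) and (d) have $f_Qf_d=0.0141$ and $m_F=m_\phi=2$ TeV. For $m_\chi\le m_S\ll m_F$, the ratio $J/W$ lies between 2 and 3, so Eq. (16) becomes

$$
|\mathcal C_{12}|\lesssim1.8\times10^{-11}~\text{TeV}^{-2}/|y|.
$$

This beats the present conversion limit for $|y|\gtrsim10^{-4}$. It beats the projected limit of $(2.9\times10^4~\text{TeV})^{-2}$ [18] for $|y|\gtrsim0.015$, which is about the size of the benchmark couplings $f_L$ and $f_Q$.

A value $y\sim y_d$ is technically natural in Model A, but it is an additional assumption. Model B does not need it. Both models still assume the lepton flavor alignment of Sec. V.

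## VII. Conclusion

We have strengthened the constraints on dark loop realizations of $O_{ledq}^{\alpha\beta11}$ with Majorana DM. In the LFC scenario, a rank-one identity and two integral inequalities remove the cancellations in pion decay. The resulting bound, $|\mathcal C_{22}|<(23~\text{TeV})^{-2}$, is already stronger than the projected neutrino oscillation sensitivity.

In the LFV scenario, we identified the unique box that has the DM interactions of Ref. [3] and forbids a Higgs-enhanced one-loop dipole by gauge symmetry. Its short-distance $\mu\to e\gamma$ rate lies almost eight orders of magnitude below the MEG II limit for every mass spectrum.

The LFC bound does not cover complex couplings, couplings to the $\tau$, or a sizable $y$ in Model A. We have also not recast LHC searches for the colored fermion of Model B.

## Appendix A: Dipole coefficients

We use the background-field method [19] in Euclidean space. Let $D=\partial-iqA$, with $e$ absorbed in $A$, and $\Sigma=-\frac i2\gamma_\mu\gamma_\nu A_{\mu\nu}$. Then $\not\!D^2=D^2+q\Sigma$.

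To first order in a constant field, each propagator is a straight Wilson line times a translation-invariant function. In momentum space this function is $\Delta(k^2)$ for a scalar. For a fermion it is

$$
(m-i\not\!k)\,\Delta+\tfrac q2\{m-i\not\!k,\Sigma\}\,\Delta^2. \tag{A1}
$$

After the overall Wilson line is removed, the kernel between $\mu_R$ and $e_L$ has the form $K_0+K_2p^2+K_\Sigma\Sigma$. The constant $K_0$ is absorbed in the lepton mass matrix. Since $p^2\to-D^2=-\not\!D^2+q_\ell\Sigma$ with $q_\ell=-1$, the on-shell dipole is

$$
|C_\gamma|=\tfrac e2\,|K_\Sigma+q_\ell K_2|. \tag{A2}
$$

Below, $\int_k=\int d^4k/(2\pi)^4$, $s=k^2$, $t=l^2$ and $x=k\cdot l$. Primes denote derivatives with respect to the squared momentum. We use $b'+\frac s2b''=-m_S^2b^3$ and the analogous identity for $c$.

**Model A.** The loop contains $\chi$, $F^0$ and $S$. Only $S$ is charged, so $K_\Sigma=0$, and

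$$
K(p)=-f_Lf_e\frac{yv}{\sqrt2}\int_k s\,\Delta_\chi(s)\Delta_F(s)\,\Delta_S\big((k-p)^2\big).
$$

Taking $K_2=\frac18\Box_pK|_{p=0}$ replaces $\Delta_S$ by $-m_S^2\Delta_S^3$. This gives Eq. (15).

**Model B.** The fermion line is $\mu_R\to\chi\to d\to F\to e_L$. The scalar $S$ joins its first and third vertices, and $\phi$ joins its second and fourth. Along this direction, $S$, $F$ and $\phi$ carry charges $q_\ell$, $q_\ell+q_d$ and $-q_d$, where $q_d=-\frac13$.

With $N=3m_df_Lf_ef_Qf_d\cos\theta$, the kernel without the field is

$$
K(p)=N\int_k\int_l\frac{(\not l-\not\!p)\not\!k}{(k-l)^2}\;a(s)\,b\big((k-p)^2\big)\,c\big((l-p)^2\big)\,h(t).
$$

There are four contributions to $K_\Sigma+q_\ell K_2$. We omit their common factor $N\int_k\int_l a/(k-l)^2$.

(i) The $p^2$ term gives

$$
q_\ell\,h\Big[xb\big(\tfrac32c'+\tfrac t2c''\big)+xc\big(b'+\tfrac s2b''\big)+\tfrac s2b'c+x^2b'c'\Big].
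$$

(ii) The spin term of $F$ in Eq. (A1) gives $-\frac12(q_\ell+q_d)\,xbc'h$. Here we used the average $l_\mu k_\nu\to\frac x4\delta_{\mu\nu}$ and $\gamma_\mu\Sigma\gamma_\mu=0$.

(iii) The spin term of the quark is proportional to $\not l\,\Sigma\not\!k$ and averages to zero. With $m_d$ retained in the denominator this integral converges in four dimensions, so no finite remainder arises.

(iv) The Wilson lines enclose two triangles. They leave the factor

$$
1+\tfrac i2A_{\mu\nu}\,(q_\ell\, \xi_{S\mu}+q_d\,\xi_{\phi\mu})\,\xi_{F\nu},
$$

where $\xi_i$ is the displacement along line $i$. Each $\xi_i$ becomes $i\partial/\partial p_i$, evaluated at $p_S=-k$, $p_\phi=l$ and $p_F=-l$. The result is

$$
iA_{\mu\nu}\,(-q_\ell k_\mu b'h+q_dl_\mu bh')\,(c\gamma_\nu+2c'l_\nu\not l)\not\!k .
$$

The required rotational averages are

$$
iA_{\mu\nu}k_\mu\gamma_\nu\not\!k\to\tfrac s2\Sigma,\qquad iA_{\mu\nu}l_\mu\gamma_\nu\not\!k\to\tfrac x2\Sigma,\qquad iA_{\mu\nu}k_\mu l_\nu\not l\not\!k\to\tfrac16(st-x^2)\Sigma.
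$$

This contribution is therefore $-q_\ell b'h\big[\frac s2c+\frac13(st-x^2)c'\big]+\frac12q_d\,xbch'$.

The four contributions add up to

$$
bch\Big\{q_\ell\big[\tfrac13(4x^2-st)\,bc-x\,(m_S^2b^2+m_F^2c^2)\big]+\tfrac12q_d\,x\,(c-h)\Big\}.
$$

The Gegenbauer expansion of $1/(k-l)^2$ [20] gives the angular averages

$$
\frac{x}{(k-l)^2}\to\frac{u^2}{2st},\qquad\frac{4x^2-st}{(k-l)^2}\to\frac{u^3}{st}.
$$

Since $\int_k\to\int s\,ds/16\pi^2$, we obtain

$$
K_\Sigma+q_\ell K_2=\frac{N\,(q_\ell E+q_dT)}{(16\pi^2)^2}.
$$

Combined with Eqs. (4) and (A2), this is Eq. (17).

**Check.** The lepton charge could instead be routed through $\chi$ and $\phi$. Define the mirror integrals

$$
\tilde E=\big\langle\tfrac13uah-\tfrac12m_\chi^2a^2-\tfrac12m_\phi^2h^2\big\rangle,\qquad \tilde T=\tfrac14\langle a-b\rangle.
$$

The two routings differ by charges circulating around the two triangles, so consistency requires $\tilde E-E=\tilde T-T$. To verify this, use

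$$
ah-bc=\tfrac12\big[(a-b)(c+h)-(a+b)(c-h)\big],\qquad m_\chi^2a^2-m_S^2b^2=(a-b)\big[1-s(a+b)\big],
$$

together with $ab(a-b)\propto(ab)^2$. After integration by parts, the coefficient of $a-b$ inside $\tilde E-E$ is

$$
\tfrac12\Theta(s-t)-\tfrac12+\tfrac14\big[1+2\Theta(t-s)\big]=\tfrac14,
$$

where $\Theta$ is the step function. By mirror symmetry the coefficient of $c-h$ is $-\frac14$, as required.

## Appendix B: Bounds on the two-loop integrals

Let $P=ab$ and $R=ch$, so that $J=\int_0^\infty s^2P(s)R(s)\,ds$.

**First estimate.** The function $sa(s)$ increases and $a(s)$ decreases. At fixed $t$, therefore,

$$
\int_0^ts^2a\,m_S^2b^3\,ds\le\tfrac12t^3a(t)b(t)^2,\qquad t^2\int_t^\infty a\,m_S^2b^3\,ds\le\tfrac12t^2m_S^2\,a(t)b(t)^2.
$$

The right-hand sides add up to $\frac12t^2P(t)$. Integrating against $R(t)$ gives $0\le\langle m_S^2b^2\rangle\le J/2$. In the same way, $0\le\langle m_F^2c^2\rangle\le J/2$.

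**Second estimate.** In the region $s<t$ we have $ub\le1$ and $\int_s^\infty Rc\,dt\le R(s)$. This region thus contributes at most $J$ to $\langle ubc\rangle$. The region $t<s$ is symmetric, so $0\le\langle ubc\rangle\le2J$.

These two estimates give $-\frac12J\le E\le\frac23J$.

**Third estimate.** Since $R'=-R(c+h)$,

$$
s^2\int_s^\infty R\,|c-h|\,dt\le s^2R(s).
$$

Since $tc$ and $th$ are both at most 1, we also have $(t^2R)'=tR\,(2-tc-th)\ge t^2R\,|c-h|$. Hence

$$
\int_0^st^2R\,|c-h|\,dt\le s^2R(s).
$$

Integrating both bounds against $P(s)$ gives $\langle|c-h|\rangle\le2J$, that is, $|T|\le J/2$.

Finally, $|E+T/3|\le\frac56J$, which proves Eq. (19).
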